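# Constant-Factor Approximation of AC Optimal Power Flow with Firm Discrete Demands in Meshed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximation guarantees for AC optimal power flow (OPF) with discrete demands have been confined to radial and tree-like networks. This paper treats meshed networks of any topology and size, with both consumers and generators. The task is to admit a set of users of maximum utility such that the network stays within its limits whichever of them are switched on. We assume that each demand is at most a $1/B$ fraction of the limits, with $B\ge2$, and that lines on a common cycle have the same R/X ratio. We give a randomized polynomial-time algorithm whose approximation ratio is an absolute constant. It satisfies the AC equations exactly and violates no limit. If all lines share one R/X ratio, the approximation ratio is $1-O(\delta+\sqrt{\log B/B})$, where $\delta$ is the voltage tolerance. In the linear (DC) model, it is $1-O(\sqrt{\log B/B})$ on every network. The main tool is a new theorem on resistor networks: relative to $n$ terminals, only $O(n/\eta^3)$ lines can have pairwise $\eta$-separated current sensitivities. Hardness results show that the problem has no PTAS for fixed $B$, and that it becomes inapproximable without the switching requirement, the demand bound or the R/X condition.

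**Index Terms:** Optimal power flow, meshed networks, discrete power demands, approximation algorithms, random spanning trees.

## I. Introduction

Many devices in a power system are either on or off, so deciding which of them to serve is a combinatorial problem. In a radial network, each demand follows a single path. In a meshed network, Kirchhoff's laws spread it over all lines, with coefficients of both signs and of all magnitudes. Transmission systems are meshed, as are many urban distribution systems, but the approximation theory of discrete demands has not reached them.

Khonji, Chau and Elbassioni [1] gave a polynomial-time approximation scheme (PTAS) for radial networks of constant size, with one feeder and with consumers of similar power factors. A quasi-polynomial scheme for line networks followed [2]. For trees and networks of bounded treewidth, there are schemes that meet the constraints up to a tolerance [3], [4]. For general networks and unrestricted demands, even bi-criteria approximation is NP-hard [5].

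One might hope that meshed networks become tractable once demands are small relative to line limits. We show that a constant ratio between the two does not suffice (Theorem 11). The hard solutions rely on flows that cancel, so they can overload a line when some users switch off. An operator who grants access to independent users cannot rely on such cancellation. We therefore require every subset of the admitted users to be feasible, and call such a set *firm*. The same principle underlies transmission rights issued as options [6] and robust operating envelopes [7]. In the setting of [1] it holds automatically, because dropping a demand there preserves feasibility.

This paper shows that the firm problem has a constant-factor approximation on every topology, and a ratio near one for small demands and tight voltage tolerances (Theorem 6). No guarantee depends on the number of buses, lines, cycles or users. To our knowledge, these are the first such guarantees for meshed networks, even in the DC model.

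The closest earlier results concern two other settings. On trees, multicommodity demand flow has a constant ratio when no demand exceeds any capacity [8], and for unit demands the ratio tends to one as capacities grow [9]. Our DC result extends both phenomena to electrical routing on arbitrary graphs. For general packing programs of constant width, the known ratios deteriorate polynomially with the number of constraints or with the largest column sum [10], [11]. In a power network both can be as large as the number of lines.

Our main new ingredient is Theorem 2. A tree with $n$ terminals has $O(n)$ essentially different lines, and the theorem says that this remains approximately true in every resistor network. Its proof adds an exchange argument to the classical spanning-tree formulas for currents [12]. The rounding adapts quasi-uniform sampling [13], [14] and its packing counterpart [15] from set systems to real coefficients, using the bit-by-bit scheme of [16].

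Sec. II defines the model, and Sec. III reduces it to a linear packing program. Sec. IV proves the structure theorem and analyzes the algorithm. Sec. V contains the hardness results.

## II. Problem Definition and Notations

### A. Optimal Power Flow Problem on Meshed Networks

The network is a connected graph $(\mathcal V,\mathcal E)$ with a root (slack) bus $0$. Each line $e$ has an arbitrary orientation, an impedance $z_e\ne0$ and a current limit $\overline I_e$. There is a set $\mathcal N$ of $n$ users. User $k$ is attached to bus $b_k$, has demand $s_k\in\mathbb C$, and has utility $u_k\ge0$. The phase of $s_k$ is unrestricted, so generators are included. We write $s^*$ for the conjugate, $y^+=\max\{y,0\}$, and $\log=\log_2$.

A set $A\subseteq\mathcal N$ is *feasible* if there are complex voltages and currents satisfying

$$V_0=1,\qquad V_j-V_l=z_eI_e\quad\forall e=(j,l),\tag{1}$$

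$$\sum_{e\text{ into }j}I_e-\sum_{e\text{ out of }j}I_e=\sum_{k\in A:\,b_k=j}(s_k/V_j)^*\quad\forall j\ne0,\tag{2}$$

$$|I_e|\le\overline I_e\quad\forall e,\tag{3}$$

$$1-\delta\le|V_j|\le1+\delta,\qquad|\angle V_j|\le\delta\quad\forall j.\tag{4}$$

It is *firm* if all its subsets are feasible. Problem **OPF** maximizes $\sum_{k\in A}u_k$ over feasible sets. Problem **fOPF** maximizes it over firm sets. We maximize utility as in [5], whereas [1] minimizes cost. Unlike these papers, we also limit voltage angles.

We use an auxiliary resistor network with resistances $r_e=\operatorname{Re}z_e+\operatorname{Im}z_e$ and conductances $c_e=1/r_e$. Send one unit of current from the root to bus $l$. Let $\varphi_e(l)$ be the current on $e$, and let $G(j,l)$ be the potential drop from the root to $j$. It is standard that

$$|\varphi_e(l)-\varphi_e(j)|\le1,\qquad \varphi_e(0)=0,\qquad 0\le G(j,l)\le G(l,l),$$

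and that $G(\cdot,l)$ is harmonic outside $\{0,l\}$.

We also consider the *DC model*, in which $r_e$ is the line reactance and there are no voltage limits. Here user $k$ may transfer a real amount $s_k$ from any bus $o_k$ to $b_k$. Thus $I_e=\sum_{k\in A}s_k(\varphi_e(b_k)-\varphi_e(o_k))$, and feasibility means (3). In the AC model we put $o_k=0$.

### B. Approximation Solutions

**Definition 1.** For $\alpha\le1$, a randomized algorithm is an *$\alpha$-approximation* for fOPF if it always returns a firm set and its expected utility is at least $\alpha\cdot\mathrm{OPT}$.

### C. Assumptions

- **A0:** $0<\delta\le1/20$.
- **A1:** $\operatorname{Re}z_e\ge0$ and $\operatorname{Im}z_e\ge0$ for all $e$.
- **A2:** Lines on a common cycle have the same value of $\zeta_e=z_e/r_e$.
- **A3:** $|s_k|\le\overline I_e/B$ for all $k$ and $e$.
- **A4:** $G(b_k,b_k)|s_k|\le\delta/B$ for all $k$.

A2 holds in all radial networks, in all lossless or purely resistive networks, and whenever each meshed part has a single R/X ratio. A3 and A4 say that no single user takes more than about a $1/B$ share of any limit. The DC model needs only A3.

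## III. Linear Relaxation of fOPF

This section places the firm sets between two scaled copies of one packing program.

We first solve the network equations. We have $G(j,l)=\sum\pm r_e\varphi_e(l)$, summed along any simple path from $0$ to $j$. Define $Z(j,l)=\sum\pm z_e\varphi_e(l)$ in the same way. By A2 this sum vanishes around every cycle, so it does not depend on the path. Then (1)–(2) are equivalent to

$$I_e=\sum_{k\in A}\varphi_e(b_k)\frac{s_k^*}{V_{b_k}^*},\qquad 1-V_j=\sum_{k\in A}Z(j,b_k)\frac{s_k^*}{V_{b_k}^*}.\tag{5}$$

Indeed, (5) solves Kirchhoff's equations for the given withdrawals. The difference of two solutions has $\sum_ez_e|I_e|^2=0$, so it is zero by A1.

A simple path from $0$ to $j$ crosses a sequence of blocks (biconnected components), and $\zeta_e$ is constant in each. The increment of $G(\cdot,l)$ across a block is non-negative, since the block is fed only through its entry bus. Hence $Z(j,l)$ lies in the first quadrant and $\operatorname{Re}Z+\operatorname{Im}Z=G$. It follows that

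$$|Z(j,l)|\le G(j,l)\le\sqrt2\,|Z(j,l)|.\tag{6}$$

Let $\Omega_0=\{\pm1,\pm\mathbf i\}$. Choose a set $\Omega\supseteq\Omega_0$ of $O(\sqrt B)$ rational unit complex numbers such that
$$|y|\le\Big(1+\frac1{10B}\Big)\max_{\omega\in\Omega}\operatorname{Re}(\omega y)\quad\text{for all }y\in\mathbb C.$$
Call the network *uniform* if all $\zeta_e$ equal one value $\zeta$. For $\omega\in\Omega_0$, put $w_k^\omega=(\operatorname{Re}(\omega\zeta s_k^*))^+$ if the network is uniform, and $w_k^\omega=|s_k|$ otherwise. Define

$$(\mathrm{LP}[\lambda])\qquad\max_{x\in[0,1]^n}\ \sum_ku_kx_k\quad\text{subject to}$$

$$\sum_k\big(\operatorname{Re}\big(\omega(\varphi_e(b_k)-\varphi_e(o_k))s_k^*\big)\big)^+x_k\le\lambda\overline I_e\quad\forall e\in\mathcal E,\ \omega\in\Omega,\tag{7}$$

$$\sum_kG(j,b_k)\,w_k^\omega x_k\le\lambda\delta\quad\forall j\in\mathcal V,\ \omega\in\Omega_0.\tag{8}$$

A set *satisfies* LP$[\lambda]$ if its indicator vector does. Put

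$$\kappa=\frac{1-\delta}{(1+8\delta)(1+\frac1{10B})},\qquad\Lambda=\begin{cases}\frac{1+\delta}{1-8\delta}&\text{if the network is uniform,}\\10&\text{otherwise.}\end{cases}$$

For $B\ge2$ we have $\kappa>0.64$.

**Theorem 1.** *Under A0–A2, every set satisfying LP$[\kappa]$ is firm, and every firm set satisfies LP$[\Lambda]$.*

*Proof.* Fix a set $A$. For a subset $A'\subseteq A$, each right-hand side in (5) has the form $Q=\sum_{k\in A'}y_k/V_{b_k}^*$. Here $y_k=\varphi_e(b_k)s_k^*$ for a line, and $y_k=Z(j,b_k)s_k^*$ for a bus. Let
$$P=\max_\omega\sum_{k\in A}(\operatorname{Re}(\omega y_k))^+,$$
where $\omega$ ranges over $\Omega$ for a line and over $\Omega_0$ for a bus. Then $\sum_{k\in A}|y_k|\le4P$. If $V$ satisfies (4), then $|1/V_j^*-1|\le2\delta$, and therefore

$$\Big|Q-\sum_{k\in A'}y_k\Big|\le8\delta P.\tag{9}$$

Suppose that $A$ satisfies LP$[\kappa]$, and fix $A'\subseteq A$. We use a fixed-point argument, as in [17]. Consider the box of voltage vectors in which the real and imaginary parts of each $1-V_j$ are at most $\delta(1-\delta)$ in absolute value. Every point of this box satisfies (4). For each bus, (6) and (8) give $P\le\kappa\delta$. By (9), $\operatorname{Re}(\omega Q)\le(1+8\delta)P\le\delta(1-\delta)$ for all $\omega\in\Omega_0$. So the voltage equations in (5) define a continuous map of the box into itself, and Brouwer's theorem gives a solution. For each line, (7) and (9) then give
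$$|I_e|\le\Big(1+\frac1{10B}\Big)(1+8\delta)\kappa\overline I_e\le\overline I_e.$$

Conversely, suppose that $A$ is firm. For a given line or bus, take $\omega$ attaining $P$, and let $A'=\{k\in A:\operatorname{Re}(\omega y_k)>0\}$. At a feasible state for $A'$, (9) gives $(1-8\delta)P\le\operatorname{Re}(\omega Q)$. The right side is at most $\overline I_e$ for a line, and at most $(1+\delta)\delta$ for a bus by (4). This proves (7), and it proves (8) in the uniform case. In the other case, (6) gives $\sum_{k\in A}G(j,b_k)|s_k|\le4\sqrt2P\le10\delta$. ∎

In the DC model we take $\Omega=\{\pm1\}$ and omit (8). The firm sets are then exactly those satisfying LP$[1]$, so we put $\kappa=\Lambda=1$.

## IV. Approximation Algorithm for fOPF

### A. Few Lines Are Essentially Different

Fix a set $U$ of terminal buses with $0\in U$ and $|U|\ge2$. We view $\varphi_e$ as a vector indexed by $U$, with the maximum norm $\|\cdot\|$.

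**Theorem 2.** *Let $0<\eta\le1$. In any connected resistor network, let $F$ be a set of lines with $\|\varphi_e-\varphi_f\|>\eta$ for all distinct $e,f\in F$. Then $|F|\le401\,|U|/\eta^3$.*

*Proof.* Define
$$\Delta(e,f)=\max_{j,l\in U}|\varphi_e(j)\varphi_f(l)-\varphi_e(l)\varphi_f(j)|,$$
and let $\tau=\eta^2/8$. At most one line of $F$ has $\|\varphi_e\|\le\eta/2$; discard it. Among the others, choose a maximal set $S$ with $\Delta(e,f)\ge\tau$ for all distinct $e,f\in S$. By Lemma 4 below, $|S|\le80|U|/\eta^2$.

Assign each remaining $f\in F$ to some $e\in S$ with $\Delta(e,f)<\tau$, possibly $f$ itself. Fix $e$, and choose $j$ with $|\varphi_e(j)|>\eta/2$. Every $f$ assigned to $e$ satisfies
$$\Big\|\varphi_f-\frac{\varphi_f(j)}{\varphi_e(j)}\varphi_e\Big\|<\frac\eta4.$$
Since these lines are more than $\eta$ apart, their values $\varphi_f(j)$ differ by more than $\eta/2$, provided that $j$ is chosen to maximize $|\varphi_e(j)|$. These values lie in $[-1,1]$, so at most $5/\eta$ lines are assigned to $e$. Hence $|F|\le1+400|U|/\eta^3$. ∎

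Let $T$ be a random spanning tree, with $\Pr(T)$ proportional to $\prod_{e\in T}c_e$. Let $\mathrm{St}(T)$ be its smallest subtree containing $U$. A vertex of $\mathrm{St}(T)$ is *key* if it is a terminal or has degree at least three in $\mathrm{St}(T)$. The key vertices cut $\mathrm{St}(T)$ into paths, called *segments*. There are fewer than $2|U|$ key vertices, and their degrees sum to less than $4|U|$.

The next lemma is a form of Kirchhoff's formula and the transfer-current theorem [12].

**Lemma 3.** *We have $\Pr[e\in\mathrm{St}(T)]\ge\|\varphi_e\|$. The probability that $e$ and $f$ both lie in $\mathrm{St}(T)$, in different segments, is at least $\Delta(e,f)$.*

*Proof.* Let $N$ be the line–bus incidence matrix without the root column, and let $C=\operatorname{diag}(c_e)$. The matrix $(\varphi_e(j))$ equals $CN(N^{\mathsf T}CN)^{-1}$. For distinct non-root buses $j,l$, form $N'$ by replacing columns $j,l$ of $N$ with the indicator vectors of $e,f$. Then $N'^{\mathsf T}CN(N^{\mathsf T}CN)^{-1}$ is the identity matrix with rows $j,l$ replaced by the rows of $e,f$. By the Cauchy–Binet formula,

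$$\varphi_e(j)\varphi_f(l)-\varphi_e(l)\varphi_f(j)=\frac{\det(N'^{\mathsf T}CN)}{\det(N^{\mathsf T}CN)}=\mathbb E[\det N'_T\det N_T],$$

where the subscript selects the rows in $T$. Applied to the network $T$ alone, the same identity shows that $\det N'_T\det N_T$ is the corresponding minor of the currents in $T$. Replacing only one column shows likewise that $\varphi_e(j)$ is the expected current in $T$.

In a tree, the vector of each line is a $0/1$ vector up to sign, so its entries and $2\times2$ minors lie in $\{0,\pm1\}$. On $U$, this vector is zero for a line outside $\mathrm{St}(T)$. Two lines in one segment have the same vector up to sign. Both claims follow. ∎

**Lemma 4.** *Let $\tau>0$. Suppose that $\|\varphi_e\|\ge\tau$ for all $e\in S$, and $\Delta(e,f)\ge\tau$ for all distinct $e,f\in S$. Then $|S|\le10|U|/\tau$.*

*Proof.* We first simplify the network without changing the vectors $\varphi_e$ for $e\in S$. Subdivide each $e\in S$ into three lines of the same total resistance, and let the middle one replace $e$ in $S$. Then use star–mesh transformations to eliminate every vertex that is neither a terminal nor an endpoint of a line in $S$. Parallel lines are kept separate. Now each non-terminal vertex meets exactly one line of $S$, and no terminal meets any. Let $T$ be the random spanning tree of this network.

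Fix $e\in S$ with endpoints $p,p'$. Call a line *outer* if it joins $p$ or $p'$ to a third vertex. Let $C_p$ and $C_{p'}$ be the total outer conductances at the two endpoints, labelled so that $C_p\ge C_{p'}$. By connectivity, $C_p>0$. Let $\mathcal K_e$ be the event that $p$ or $p'$ is key.

For an outer line $g$ from $p$ to a vertex $y$, define two events:

- $\mathcal D_g$: the line $e$ lies in a segment $\sigma$, and $y$ is a vertex of $\mathrm{St}(T)$ that is not interior to $\sigma$.
- $\mathcal F_g$: the line $g$ lies in $\mathrm{St}(T)$, and $y$ is key.

We have $\Pr(\mathcal D_g)\ge\tau$. If $y$ is a terminal, this is the first part of Lemma 3. Otherwise it follows from the second part, applied to $e$ and the line of $S$ at $y$.

*The exchange.* Let $T\in\mathcal D_g\setminus\mathcal K_e$, so that $p$ and $p'$ are interior to $\sigma$. The path in $T$ from $p$ to $y$ follows $\sigma$ to one of its ends, $q_1$. Let $q_0$ be the other end. Let $h$ be the first line of this path other than $e$. Then $h$ is an outer line in $\sigma$, and $T'=T-h+g$ is a spanning tree. We allow $h=g$.

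We claim that $T'\in\mathcal F_g$. Deleting the interior of $\sigma$ splits $\mathrm{St}(T)$ into subtrees $P_0\ni q_0$ and $P_1\ni q_1$, with $y\in P_1$. Since $q_0$ and $q_1$ were key, every non-terminal vertex of $P_0$ or $P_1$ has degree at least two in that subtree. Hence $\mathrm{St}(T')$ consists of $P_0$, the part of $\sigma$ from $q_0$ to $p$, the line $g$, and $P_1$. In this tree, $y$ is a terminal or has degree at least three. This proves the claim.

*Counting.* For fixed $g$, the pair $(T',h)$ determines $T$, and $c_g\Pr(T)=c_h\Pr(T')$. Therefore

$$c_g\big(\tau-\Pr(\mathcal K_e)\big)\le c_g\Pr(\mathcal D_g\setminus\mathcal K_e)\le(C_p+C_{p'})\Pr(\mathcal F_g).$$

Sum over the outer lines $g$ at $p$, and divide by $C_p$:

$$\tau\le\Pr(\mathcal K_e)+2\sum_g\Pr(\mathcal F_g).$$

Finally, sum over $e\in S$. In any one tree, the events $\mathcal K_e$ that occur use distinct key vertices. The events $\mathcal F_g$ that occur use distinct incidences between a key vertex and a line of $\mathrm{St}(T)$. Thus $\tau|S|\le2|U|+8|U|$. ∎

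We now normalize LP$[\kappa]$. Divide (7) by $d=\min_e\overline I_e/B$, and divide (8) by $\delta/B$. With $\beta=\kappa B$, the constraints become

$$\sum_ka_{ik}x_k\le\beta_i\quad\forall i=(e,\omega),\tag{10}$$

$$\sum_kG(j,b_k)\tilde w_k^\omega x_k\le\beta\quad\forall j,\omega.\tag{11}$$

Here $\beta_i\ge\beta$, and all coefficients lie in $[0,1]$ by A3 and A4. The *load* of a set $A$ on row $i$ is $a_i(A)=\sum_{k\in A}a_{ik}$. From now on, $C_0,C_1,\dots$ are absolute constants, each at least one.

**Corollary 5.** *For every non-empty $A\subseteq\mathcal N$ and $0<\eta\le1$, the rows of (10) can be partitioned into at most $C_0|A|\eta^{-4}$ classes, such that rows in one class differ by at most $\eta$ in every column of $A$.*

*Proof.* Let $U$ consist of the root and the buses $b_k,o_k$ for $k\in A$. Group the lines around a maximal $(\eta/8)$-separated set. By Theorem 2, this gives $O(|A|\eta^{-3})$ groups of diameter at most $\eta/4$. Also split the unit circle into $O(1/\eta)$ arcs of length at most $\eta/2$. Rows with the same group and arc differ by at most $2(\eta/4)+\eta/2$. ∎

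### B. The Algorithm

The algorithm uses two procedures, ROUND and THIN, defined in Lemmas 9 and 10. ROUND makes a fractional solution integral while raising each load only slightly. THIN keeps each user with constant probability and reduces all bounded loads to almost one.

Let $\epsilon=C_4\sqrt{\log\beta/\beta}$, where $C_4$ is sufficiently large. Let $\beta_0\ge4$ be a constant such that $\epsilon\le1/2$ whenever $\beta\ge\beta_0$. The constant $K_0$ is fixed in the proof below.

**Algorithm 1 (FIRM-OPF).**

1. Compute an optimal solution $x$ of LP$[\kappa]$.
2. If $\beta\ge\beta_0$, let $A=\mathrm{ROUND}((1-\epsilon)x)$.
3. If $\beta<\beta_0$, let $A_0=\mathrm{ROUND}(x/2)$. Obtain $A$ by applying THIN to $A_0$ and the rows of load at most $K_0$, with $\gamma=\min\{1,\beta-1\}/9$.
4. Remove every $k\in A$ for which $A$ violates a constraint (11) at bus $b_k$. Return the remaining users.

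If $B\ge2n$, then $\mathcal N$ itself satisfies LP$[\kappa]$, and we return it at once. So we may assume that $\Omega$ has polynomial size. Irrational thresholds can be replaced by nearby rationals, which changes only the constants.

### C. Proving Approximation Ratio

**Theorem 6.** *FIRM-OPF runs in polynomial time, with an exponent independent of $B$ and of the network. It has the following approximation ratios for fOPF.*

1. *In the AC model under A0–A4 with $B\ge2$, the ratio is at least an absolute positive constant.*
2. *If the network is also uniform, the ratio is $1-O(\delta+\sqrt{\log B/B})$.*
3. *In the DC model under A3, the ratio is at least a positive number depending only on $B$, for every $B>1$. For $B\ge2$ it is at least an absolute constant, and it is $1-O(\sqrt{\log B/B})$.*

*Proof.* We show that the output satisfies (10)–(11) and contains each user $k$ with probability at least $\rho(\beta)x_k$, for a suitable function $\rho$.

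For the output set, the left side of (11) is a function of $j$ that vanishes at the root and is harmonic at every other bus without a remaining user. Step 4 bounds it by $\beta$ at the buses of the remaining users. By the maximum principle, (11) holds everywhere. Moreover, Step 4 removes $k$ only if the other users contribute more than $\beta-1$ to one of the four constraints at $b_k$.

*Case 1: $\beta\ge\beta_0$.* Apply Lemma 9 with $t=\beta$ and $t_i=\beta_i$. Each load is at most $(1-\epsilon)\beta_i+C_3\sqrt{\beta_i\log\beta_i}\le\beta_i$, so (10) holds.

Put $x'=(1-\epsilon)x$. Let $g_l\in[0,1]$ be the coefficients of one constraint at $b_k$. Expanding the product and using Lemma 9(iii) gives, for $\theta>0$,

$$\mathbb E\Big[\mathbf 1_{k\in A}\prod_{l\in A\setminus\{k\}}e^{\theta g_l}\Big]\le x'_k\prod_{l\ne k}\big(1+(e^{\theta g_l}-1)x'_l\big).$$

We have $\sum_lg_lx'_l\le(1-\epsilon)\beta$ and $\beta-1\ge(1-\epsilon/2)\beta$. The usual Chernoff calculation therefore bounds the probability that Step 4 removes $k$ by $4x'_ke^{-\epsilon^2\beta/12}\le x'_k/\beta$. With Lemma 9(i), we may take $\rho(\beta)=(1-\epsilon)(1-2/\beta)$.

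*Case 2: $1<\beta<\beta_0$.* Apply Lemma 9 with $t=2$ and $t_i=\max\{2,\beta_i\}$. For a suitable absolute constant $K_0\ge2$,
$$a_i(A_0)\le\beta_i/2+C_3\sqrt{t_i\log t_i}\le\max\{\beta_i,K_0\}.$$
By Lemma 10, THIN reduces every load that was at most $K_0$ to at most $1+9\gamma\le\beta$. So (10) holds.

Let $q$ be the sampling probability in Lemma 10. Then $\Pr[k\in A]\ge qx_k/8$, and $\Pr[k,l\in A]\le q^2x_kx_l/4$ for $k\ne l$. By Markov's inequality, Step 4 removes $k$ with probability at most $q^2x_k\beta/(\beta-1)$. This is at most $qx_k/16$, because $q\le\gamma/4\le(\beta-1)/(16\beta)$. We may take $\rho(\beta)=q/16$.

By Theorem 1, the output is firm. Also, the indicator vector of an optimal firm set, scaled by $\kappa/\Lambda$, satisfies LP$[\kappa]$. The expected utility is thus at least $\rho(\kappa B)(\kappa/\Lambda)\,\mathrm{OPT}$. Part 1 follows since $\kappa B>1.28$ and $\Lambda\le10$. Part 2 follows since $\kappa/\Lambda=1-O(\delta+1/B)$. Part 3 is the case $\kappa=\Lambda=1$. The running time follows from Lemmas 9 and 10. ∎

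It remains to construct the two procedures. Given $0<\gamma\le1$, let $L=\lceil\log(2n/\gamma)\rceil$. Split each coefficient into *layers*

$$a_{ik}^\ell=\min\{(a_{ik}-2^{-\ell})^+,\,2^{-\ell}\},\qquad\ell=1,\dots,L.$$

Their sum is $(a_{ik}-2^{-L})^+$. The parts left over therefore total at most $\gamma$ in each row.

**Lemma 7.** *Let $A\subseteq\mathcal N$. Consider any family of rows, each with an integer level $h\ge1$ such that its load $a_i(A)$ is at most $2^h$. In polynomial time one can find an order $\prec$ on $A$ and sets $\mathcal T_k^{h\ell}$ of level-$h$ rows with the following properties.*

*(i) For every $k\in A$, $\ \sum_{h,\ell}2^{-10(h+\ell)}|\mathcal T_k^{h\ell}|\le C_1\gamma^{-4}$.*

*(ii) If row $i$ has level $h$ and $a_{ik}^\ell>0$, then some $i'\in\mathcal T_k^{h\ell}$ satisfies $\sum_{l\preceq k}|a_{il}^\ell-a_{i'l}^\ell|\le\gamma2^{-\ell}$.*

*Proof.* We build the order from its end. Let $A'$ be the set of users not yet placed, and put $\eta=\gamma4^{-(h+\ell)}$. For each $k\in A'$, consider the level-$h$ rows with $a_{ik}>2^{-\ell}$. Greedily choose a maximal subset $\mathcal T_k^{h\ell}$ whose members are pairwise more than $\eta$ apart in the maximum norm on $A'$.

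Apply Corollary 5 to $A'$ and $\eta$. Each class contains at most one member of each $\mathcal T_k^{h\ell}$. Fix a class and a level-$h$ row $i_0$ in it. If the class meets $\mathcal T_k^{h\ell}$, then $a_{i_0k}>2^{-\ell}-\eta\ge2^{-\ell-1}$. This can happen for at most $2^{h+\ell+1}$ users $k$. Hence

$$\sum_{k\in A'}|\mathcal T_k^{h\ell}|\le2C_0|A'|\gamma^{-4}2^{9(h+\ell)}.$$

Multiply by $2^{-10(h+\ell)}$ and sum over $h,\ell\ge1$. Some $k\in A'$ then satisfies (i) with $C_1=2C_0$. Place it last among $A'$, record its sets, and continue with $A'\setminus\{k\}$.

For (ii), maximality gives a row $i'$ within $\eta$ of $i$ on $\{l:l\preceq k\}$. Taking a layer is $1$-Lipschitz, and layer $\ell$ of either row has at most $2^{h+\ell}$ non-zero entries on $A$. The sum is therefore at most $2^{h+\ell+1}\eta\le\gamma2^{-\ell}$. ∎

**Lemma 8.** *Let $A\subseteq\mathcal N$, $t\ge2$ and $t_i\ge\max\{t,a_i(A)\}$. In polynomial time one can sample $\chi\in\{\pm1\}^A$ such that $\mathbb E\chi_k\ge-1/t$ for all $k$, and always*
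$$\sum_{k\in A}a_{ik}\chi_k\le C_2\sqrt{t_i\log t_i}\quad\forall i.$$

*Proof.* Apply Lemma 7 with $\gamma=1$ and levels $\lceil\log t_i\rceil$. Draw independent uniform signs $\xi_k$. Say that $k$ *fails* if, for some $h,\ell$ and some $i'\in\mathcal T_k^{h\ell}$,

$$\sum_{l\preceq k}a_{i'l}^\ell\xi_l>\lambda_{h\ell},\qquad\lambda_{h\ell}=\sqrt{2^{h-\ell+1}\ln\big(2C_12^{11(h+\ell)}\big)}.$$

Set $\chi_k=-1$ if $k$ fails, and $\chi_k=\xi_k$ otherwise.

The squared coefficients in each test sum to at most $2^{h-\ell}$. By Hoeffding's inequality, the test fails with probability at most $2^{-11(h+\ell)}/(2C_1)$. Every level in use has $2^h\ge t$. So by Lemma 7(i), user $k$ fails with probability at most $1/(2t)$, and $\mathbb E\chi_k\ge-1/t$.

Fix a row $i$ of level $h$ and a layer $\ell$. Let $k$ be the last user with $a_{ik}^\ell>0$ that does not fail. If there is none, the layer contributes at most zero. Otherwise, all later terms are non-positive, and $\chi\le\xi$. Lemma 7(ii) then gives

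$$\sum_{l\in A}a_{il}^\ell\chi_l\le\sum_{l\preceq k}a_{il}^\ell\xi_l\le\lambda_{h\ell}+2^{-\ell}.$$

Summing over $\ell$ and adding the leftover parts gives $O(\sqrt{h2^h})$. ∎

**Lemma 9 (ROUND).** *Let $x\in[0,1]^n$, $t\ge2$ and $t_i\ge\max\{t,\sum_ka_{ik}x_k\}$. In polynomial time one can sample a set $A$ such that:*

*(i) $\Pr[k\in A]\ge(1-1/t)x_k$ for all $k$;*

*(ii) always $a_i(A)\le\sum_ka_{ik}x_k+C_3\sqrt{t_i\log t_i}$ for all $i$;*

*(iii) $\Pr[Q\subseteq A]\le\prod_{k\in Q}x_k$ for all $Q\subseteq\mathcal N$.*

*Proof.* Let $M=\lceil\log 2n\rceil$. Round each $x_k$ to an adjacent multiple of $2^{-M}$, independently and without bias. This raises each load by at most one.

Now perform stages $m=M,\dots,1$. At stage $m$, let $A_m$ be the set of users whose current value is an odd multiple of $2^{-m}$. Apply Lemma 8 to $A_m$ with parameters $2^mt$ and $2^mKt_i$, for a constant $K$ chosen below. Add $2^{-m}\chi_k$ to $x_k$ for each $k\in A_m$. After the last stage, $x$ is the indicator vector of a set $A$.

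Lemma 8 applies as long as every current fractional load is at most $Kt_i$. While this holds, the total increase of load $i$ is at most

$$1+\sum_{m\ge1}2^{-m}C_2\sqrt{2^mKt_i\log(2^mKt_i)}=O\big(\sqrt{Kt_i\log(Kt_i)}\big).$$

For a large absolute constant $K$, this is at most $(K-1)t_i$. So the condition holds at every stage by induction, and (ii) follows.

If $k\in A_m$, then $x_k\ge2^{-m}$, and its expected decrease at stage $m$ is at most $4^{-m}/t\le2^{-m}x_k/t$. Since $\prod_m(1-2^{-m}/t)\ge1-1/t$, we obtain (i). At every stage, $\chi$ is dominated by independent uniform signs. Hence $\prod_{k\in Q}x_k$ is a supermartingale, which proves (iii). ∎

**Lemma 10 (THIN).** *Fix $K_0\ge2$. For each $0<\gamma\le1$ there is $q\le\gamma/4$, with $q=\Omega(\gamma^{90})$, such that the following holds. Given a set $A_0$ and a family of rows with $a_i(A_0)\le K_0$, one can sample $A\subseteq A_0$ in polynomial time so that:*

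*(i) $A$ is contained in a sample that takes each user of $A_0$ independently with probability $q$;*

*(ii) $\Pr[k\in A]\ge q/2$ for all $k\in A_0$;*

*(iii) always $a_i(A)\le1+9\gamma$ for the given rows.*

*Proof.* Apply Lemma 7 with the single level $h=\lceil\log K_0\rceil$. Draw independent $\xi_k\in\{0,1\}$ with mean $q$. Say that $k$ fails if, for some $\ell$ and some $i'\in\mathcal T_k^{h\ell}$,

$$\sum_{l\prec k}a_{i'l}^\ell(\xi_l-q)>\gamma2^{-\ell/4}.$$

Let $A$ consist of the users with $\xi_k=1$ that do not fail. This gives (i).

A test fails with probability at most $qK_0/\gamma^2$ by Chebyshev's inequality, and at most $\exp(-2\gamma^22^{\ell/2}/K_0)$ by Hoeffding's. Take the geometric mean of these bounds and use Lemma 7(i). The probability that $k$ fails is then at most

$$C_1\gamma^{-5}\sqrt{qK_0}\ \max_\ell\,2^{10(h+\ell)}e^{-\gamma^22^{\ell/2}/K_0}=O(\sqrt q\,\gamma^{-45}).$$

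Let $q$ be a small enough constant multiple of $\gamma^{90}$ that this is at most $1/2$ and $q\le\min\{\gamma/4,\gamma/K_0\}$. The failure of $k$ is independent of $\xi_k$, so (ii) holds.

Fix a row $i$ and a layer $\ell$. Let $k$ be the last user of $A$ with $a_{ik}^\ell>0$, if there is one. Since $k$ did not fail, Lemma 7(ii) gives

$$\sum_{l\in A}a_{il}^\ell\le2^{-\ell}+q\sum_{l\in A_0}a_{il}^\ell+\gamma2^{-\ell/4}+\gamma2^{-\ell}.$$

Sum over $\ell$, using $\sum_\ell2^{-\ell/4}<6$, and add the leftover parts. The load is at most $1+qK_0+8\gamma\le1+9\gamma$. ∎

**Remark 1.** In the DC model, one can instead minimize the cost of unserved demand, $\sum_ku_k(1-x_k)$, over LP$[1]$. Let $B\ge4$. Accept all users with $x_k>1-B^{-1/2}$, and apply Lemma 9 to the rest with $t=B$ and $t_i=\beta_i$. Each of the rest is rejected with probability at most $1-x_k+1/B\le(1+B^{-1/2})(1-x_k)$. The expected cost is thus within a factor $1+B^{-1/2}$ of that of the best firm set. The output is firm once the limits are enlarged by a factor $1+O(\sqrt{\log B/B})$.

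## V. Discussion

This section shows why Theorem 6 needs firmness, a demand bound with $B>1$, and some condition on the impedance phases.

In all the constructions, $s_k=u_k=1$, and lines without a stated limit receive one too large to bind. We analyze the linear network, in which each active user draws unit current, as a parameter $\varrho$ tends to zero. The current coefficients are rational functions of $\varrho$ with polynomial degree and bit length. So a value of $\varrho$ with polynomially many bits attains the limit to any required exponential accuracy.

To pass to the AC model, multiply all impedances by a sufficiently small common factor. Then A4 holds, and Brouwer's theorem gives a solution of (1), (2) and (4) for every set of users. All such solutions have $V$ as close to $1$ as required, so their currents are as close as required to the linear ones.

We first consider OPF without firmness. In contrast to [5], the following result holds for demands that are small relative to every limit. Accumulating errors along several recursively defined orders is in the spirit of [18].

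**Theorem 11.** *For all constants $B\ge1$ and $\varepsilon>0$, it is NP-hard to approximate OPF within a factor $n^{1-\varepsilon}$, even under A0–A4, with resistive lines and identical consumers. The same holds in the DC model.*

*Proof.* We reduce from exact cover by 3-sets, with $N$ sets and $N$ elements, each element lying in three sets [19].

A *module* has one user for each 3-set, and a group of $2^h$ counter users for each $h=0,\dots,L$. It has $H=N+L+1$ *tests*. Each test consists of a set of users, a target $m$ and a weight $w$:

- An element test has the three sets containing that element, with $m=1$ and $w=1/12$.
- A counter test has group $h$, with $m=2^h$ and $w=1/4$.

A structure of depth zero is a single *marker*. A structure of depth $D$ consists of a module and, for each of its tests, two *taps* $\tau^\pm$ and two structures $S^\pm$ of depth $D-1$. We define two orders on its taps and markers. The first lists the $2H$ ordered pairs $(\tau^+,S^+)$ and $(S^-,\tau^-)$ in any sequence. The second reverses this sequence but keeps the order within each pair. Substructures are expanded by their own first and second orders, respectively.

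The network has two *rails*. Each is a path with one bus for every tap and marker, arranged in one of the two orders. Rail lines have resistance $\varrho$ and limit $B$. Each user has its own bus, joined by unit resistors to the four tap buses of every test that contains it. Each tap bus is joined to the root by a conductance $wm$.

Let $n^*$ be the sum of these last conductances. It equals $N/3+2^{L+1}-1$ times the number of modules. Choose $2^L\ge4N$, so that $n/n^*\le5/4$.

Let $A$ be the active set, and put $\alpha=|A|/n^*$. As $\varrho\to0$, each rail becomes equipotential. By symmetry both have potential drop $\alpha$, and each user draws equal currents through its resistors. If a test has $\nu$ active users, the net withdrawal from the rail at each of its tap buses is
$$y=w(\nu-\alpha m).$$
These withdrawals sum to zero on each rail, and the rail currents are their prefix sums, up to sign.

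Suppose that an exact cover exists. Activate it in every module, together with all counter users. Then $\alpha=1$ and every $y$ is zero, so $\mathrm{OPT}\ge n^*$.

Suppose that no exact cover exists and that $\alpha\ge2^{-L-2}$. We claim that every module has a test with $|y|\ge1/48$. If $\alpha\ge3/4$, take an element test with $\nu\ne1$, for which $|\nu-\alpha|\ge3/4$. Otherwise, some $h\le L$ has $2^h\alpha\in[1/4,3/4)$, and that counter test has $|\nu-\alpha m|\ge1/4$.

Descend from the top module through such tests, entering $S^+$ when $y>0$ and $S^-$ when $y<0$, until a marker is reached. Add the prefix sums at this marker on the two rails. A tap paired with an entered $S^+$ is counted twice. A tap paired with an entered $S^-$ is not counted. Every other tap is counted exactly once. As all withdrawals on a rail sum to zero, the total is at least $D/48$. For a constant $D>96(B+1)$, some rail line is therefore overloaded. Hence $\mathrm{OPT}<2^{-L-2}n^*$.

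Finally, $2^L\le n\le(2H)^D2^{L+2}$. Take $L=\lceil K\log N\rceil$ for a large constant $K$. The construction has polynomial size, and $(2H)^D\le n^\varepsilon$ for large $N$. The gap $2^{L+2}$ is then at least $n^{1-\varepsilon}$. ∎

Next we turn to fOPF itself. The first part below adapts the hardness argument for packing programs of width one in [11].

**Theorem 12.** *Let $\varepsilon>0$ be a constant.*

1. *Under A0–A4 with $B=1$, it is NP-hard to approximate fOPF within a factor $n^{1-\varepsilon}$.*
2. *Without A2, the same holds for every constant $B$.*
3. *Under A0–A4, fOPF is APX-hard for every constant $B$.*

*Parts 1 and 3 also hold in the DC model.*

*Proof.* Any non-negative matrix $(m_{ik})$ with column sums one can be realized by a network. Create a *hub* for each row, joined to the root by a line of resistance $\varrho$. Join the bus of user $k$ to hub $i$ by a conductance $m_{ik}$. In the limit, the line of hub $i$ carries $\sum_{k\in A}m_{ik}$.

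1) Take a graph on $\{1,\dots,n\}$, with one user and one hub per vertex. Let $\theta_k=n^{k-n-2}$. User $k$ puts weight $\theta_k$ on the hub of each neighbor $l<k$, and its remaining weight on its own hub. All hub lines have limit $1+\theta_1/2$. If $l$ and a neighbor $k>l$ are both active, hub $l$ carries at least $1-(n-1)\theta_l+n\theta_l\ge1+\theta_1$. Otherwise it carries at most one. So the firm sets are the independent sets, and the claim follows from the $n^{1-\varepsilon}$ hardness of independent set [20].

2) Create a hub for each edge of the graph, with weight $1/n$ from each of its two endpoints. Put all remaining weight on one extra hub. Between each edge hub and the root, insert a chain of current amplifiers.

An amplifier of scale $\theta$ has an input $p$, an internal bus $p'$ and an output $o$. Its lines $pp'$, $po$, $p'0$ and $p'o$ have impedances $\theta$, $\mathbf i\theta$, $\varrho\theta$ and $\mathbf i\varrho\theta$. The first amplifier has scale $\varrho$. The amplifier or final line that follows one of scale $\theta$ has scale $\varrho^2\theta$.

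In the limit, a fraction $\big(\mathbf i/(1+\mathbf i)\big)^2=\mathbf i/2$ of the input current uses the line $p'0$. So the output current is $1-\mathbf i/2$ times the input, a gain of modulus $\sqrt5/2$. An even number $O(\log(nB))$ of amplifiers gives a rational gain $g\ge nB$. Give the final line the limit $3g/(2n)$. Then A3 holds, and the firm sets are again the independent sets.

3) We may assume that $B$ is an integer. Take a cubic graph with $E$ edges. Each edge has a hub with limit $B+1/2$ and $B$ private users of weight one. Each vertex is a user with weight $1/3$ on each of its three hubs. A missing private user can always be added by dropping at most one vertex user. When all private users are present, the admitted vertices must be independent. So the optimum is $BE$ plus the independence number, which is at least $E/6$. The claim follows from the APX-hardness of independent set in cubic graphs [21]. ∎

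For the DC model, Theorems 6 and 12 locate the threshold exactly. The problem is inapproximable at $B=1$. For every fixed $B>1$ it has a constant ratio but no PTAS, unless P = NP.

## VI. Conclusion

This paper gives approximation guarantees for admitting firm discrete demands that hold on every topology and do not depend on the size of the network. They follow from a linear bound on the number of essentially different lines in a resistor network.

The results have limits. They do not subsume the PTAS of [1], which allows large demands and generation costs on small radial networks. Our constants are not optimized and are too weak to be useful numerically for small $B$, and we report no simulations. It remains open whether the $O(\delta)$ loss can be removed, and whether A2 can be weakened to a bound on the current gain of the network.
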